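\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inder}{Inder}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Derivations of the Cheng-Kac Jordan superalgebras]{A short proof of the
theorem on derivations of the Cheng-Kac Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

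\begin{abstract}
Barreiro, Elduque and Mart\'{\i}nez proved that, over a field containing
$\sqrt{-1}$, the derivations of a Cheng-Kac Jordan superalgebra form a
Tits-Kantor-Koecher superalgebra of a Kantor double of vector type. A short
proof is given, valid in every characteristic other than $2$. The two Lie
superalgebras are realized as the centralizers of two copies of $\frso_3$ in a
larger one, and these copies are shown to be conjugate.
\end{abstract}

\maketitle

\section{Introduction}

The superconformal algebra $CK_6$ was found by Cheng and Kac \cite{CK97} and by
Grozman, Leites and Shchepochkina \cite{GLS01}. Mart\'{\i}nez and Zelmanov
\cite{MZ01} attached a Jordan superalgebra $J=JCK(Z,\delta)$ to any commutative
associative algebra $Z$ with a derivation $\delta$. For Laurent polynomials, the
Tits-Kantor-Koecher construction leads from $J$ back to $CK_6$.

The Kantor double of vector type $K=Z\oplus Zx$ is a subalgebra of $J$. After
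the study of a case of characteristic $3$ in \cite{Bar11}, Barreiro, Elduque and
Mart\'{\i}nez \cite[Theorem 7.1]{BEM11} proved that $\Der(J)$ and $\Inder(J)$
both arise from $K$ by the construction $\calT$ of Tits. Their proof first
determines $\Der(K)$, where characteristic $3$ is exceptional, and all eight
homogeneous components of $\Der(J)$. It then uses an action of $S_4$ and the
theory in \cite{EO1,EO2} to define a coordinate superalgebra, and identifies the
latter with $K$ by computing brackets of derivations. We know of no other proof.

Here the isomorphism will be obtained before any derivation is classified. The
Lie superalgebra $\calT(J,\Der(J))$ contains two copies of $\frso_3$: the one
used in the construction, and one spanned by inner derivations of $J$. The
centralizer of the first is $\Der(J)$. The centralizer of the second has the
form $(\frso_3\otimes K)\oplus\frc$. An explicit automorphism takes the first
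copy to the second, so the centralizers are isomorphic. This argument applies to
any unital Jordan superalgebra having three orthogonal even elements of square
$1$ (Section \ref{se:conjugate}). All that remains is to identify $\frc$
(Section \ref{se:centralizer}). No bracket between the components of $\Der(J)$
is computed, the outer odd derivations of $K$ never appear, and characteristic
$3$ needs no separate treatment.

The motivation comes from the subalgebra $\frso_6\cong\mathfrak{sl}_4$ of $CK_6$,
which is central to \cite{CK97,MZ03}: the two diagonal blocks $\frso_3$ of
$\frso_6$ are exchanged by three commuting rotations through a right angle. Our
algebraic version of such a rotation is the operator
$\exp(\frac{\pi}{2}\ad X)$ familiar from Hermitian symmetric spaces
\cite[Chapter VIII]{Hel78}. A different centralizer in $CK_6$ has been identified
in \cite[Theorem 9]{MMZ25}. Section \ref{se:centralizer} borrows two devices from
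\cite[\S 4]{BEM11}, namely the formula extending an even derivation from $K$ to
$J$ and the use of the relation $x_1x_2=0$. Both are verified below, and no
result of \cite{BEM11} is assumed.

\section{Preliminaries}

The ground field $\bF$ has characteristic $\ne2$, derivations are understood in
the super sense, and indices are taken modulo $3$.

\subsection{The construction of Tits}
Let $A$ be a unital Jordan superalgebra, and let $L_a$ denote multiplication by
$a$. The supercommutators $D(a,b)=[L_a,L_b]$ are derivations, and they span the
ideal $\Inder(A)$ of $\Der(A)$. For any subalgebra $\frd$ with
$\Inder(A)\subseteq\frd\subseteq\Der(A)$, the space
\[
\calT(A,\frd)=(\frso_3\otimes A)\oplus\frd
\]
is a Lie superalgebra containing $\frd$ as a subalgebra, with
\[
[E\otimes a,E'\otimes b]=[E,E']\otimes ab+\tfrac12\trace(EE')D(a,b),\qquad
[\partial,E\otimes a]=E\otimes\partial(a)
\]
(see \cite{Tits62}, and \cite{EO2} for superalgebras). In the usual basis
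$E_1,E_2,E_3$ of $\frso_3$ the first formula reads
\begin{equation}\label{eq:Tits}
[E_i\otimes a,E_{i+1}\otimes b]=E_{i+2}\otimes ab,\qquad
[E_i\otimes a,E_i\otimes b]=-D(a,b).
\end{equation}
Put $\calT(A)=\calT(A,\Inder(A))$. This is an ideal of $\calT(A,\Der(A))$.

\subsection{Peirce decomposition}
Let $u\in A\subo$ satisfy $u^2=1$. The Peirce decomposition for the idempotent
$\frac12(1+u)$ (\cite[Chapter III, \S 1]{Jac68}, applied to the Grassmann
envelope) says that $A$ is the direct sum of the eigenspaces $A(1)$, $A(-1)$,
$A(0)$ of $L_u$, and that for $\lambda=\pm1$
\begin{gather*}
A(\lambda)^2\subseteq A(\lambda),\qquad A(1)A(-1)=0,\\
A(\lambda)A(0)\subseteq A(0),\qquad A(0)^2\subseteq A(1)\oplus A(-1).
\end{gather*}
Thus $A^+=A(1)\oplus A(-1)$ and $A^-=A(0)$ form a $\bZ_2$-grading of $A$, with
$1,u\in A^+$. Multiplication by an element of $A^+$ preserves the three
eigenspaces, so it commutes with $L_u$. Hence
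\begin{equation}\label{eq:Peirce}
L_u^2=1\ \text{on }A^+,\qquad L_u=0\ \text{on }A^-,\qquad D(u,A^+)=0.
\end{equation}

\subsection{The Cheng-Kac Jordan superalgebra}
Let $Z$ be a unital commutative associative algebra, with a derivation $\delta$
such that $Z\delta(Z)=Z$. The Jordan superalgebra $J=JCK(Z,\delta)$ of
\cite{MZ01} is the free $Z$-module with even basis elements $1,w_1,w_2,w_3$ and
odd basis elements $x,x_1,x_2,x_3$. Elements of $Z=Z1$ multiply through the
module structure. The even part is the $Z$-algebra with $w_1^2=w_2^2=1$,
$w_3^2=-1$ and $w_iw_j=0$ for $i\ne j$. The other products follow by
supercommutativity from
\begin{equation}\label{eq:table}
\begin{gathered}
(fw_i)(gx)=\delta(f)g\,x_i,\qquad (fx)(gx)=\delta(f)g-f\delta(g),\\
(fw_i)(gx_j)=-fg\,x_{i\times j},\qquad (fx_i)(gx)=fg\,w_i,\qquad
(fx_i)(gx_j)=0.
\end{gathered}
\end{equation}
Here $f,g\in Z$, the symbol $x_{i\times j}$ is skew in $i,j$, and
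$x_{1\times2}=x_3$, $x_{1\times3}=x_2$, $x_{3\times2}=x_1$. Only the two products
in the first line of \eqref{eq:table} fail to be $Z$-bilinear.

For the subalgebra $K=Z\oplus Zx$ we write, as in \cite{BEM11},
\[
\overline{\Der}(K)=\Der(K)\subo\oplus\Inder(K)\subuno .
\]

\section{Two conjugate copies of $\frso_3$}\label{se:conjugate}

In this section $A$ is any unital Jordan superalgebra and
$\frg=\calT(A,\Der(A))$.

Let $u\in A\subo$ satisfy $u^2=1$, and fix an index $i$. Grade $\frso_3$ by
$\frso_3^+=\bF E_i$ and $\frso_3^-=\bF E_{i+1}\oplus\bF E_{i+2}$. Together with
the Peirce grading of $A$, and the grading which the latter induces on
$\Der(A)$, this gives a $\bZ_2$-grading $\frg=\frg^+\oplus\frg^-$, where
\[
\frg^{\pm}=(E_i\otimes A^{\pm})\oplus(\frso_3^-\otimes A^{\mp})\oplus
\Der(A)^{\pm}.
\]

\begin{lemma}\label{le:turn}
Let $T=\ad(E_i\otimes u)$. Then $\rho=1+T+T^2$ is an automorphism of $\frg$. It
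is the identity on $\frg^+$ and it coincides with $T$ on $\frg^-$.
\end{lemma}

\begin{proof}
We may take $i=1$. Since $E_1\otimes u\in\frg^+$, the even derivation $T$
preserves $\frg^{\pm}$. By \eqref{eq:Tits},
\begin{align*}
T(E_2\otimes a)&=E_3\otimes ua,& T(E_1\otimes a)&=-D(u,a),\\
T(E_3\otimes a)&=-E_2\otimes ua,& T(\partial)&=-E_1\otimes\partial(u).
\end{align*}
We claim that $T=0$ on $\frg^+$ and $T^2=-1$ on $\frg^-$. On $\frso_3^-\otimes A$
and on $E_1\otimes A^+$ this is \eqref{eq:Peirce}. For $a\in A^-$ we have
$D(u,a)(u)=u(au)-au^2=-a$, and therefore $T^2(E_1\otimes a)=-E_1\otimes a$.

Any derivation $\partial$ satisfies $2u\partial(u)=\partial(1)=0$, that is,
$\partial(u)\in A^-$. If $\partial\in\Der(A)^+$, then $\partial(u)$ is in $A^+$
too, so $T(\partial)=0$. If $\partial\in\Der(A)^-$, then
$\partial+T^2(\partial)=\partial+D(u,\partial(u))$ is an element of $\Der(A)^-$
which kills $u$. It thus commutes with $L_u$, so it also lies in $\Der(A)^+$, and
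hence it is $0$. This proves the claim.

Consequently $\rho$ acts on $\frg^{\pm}$ as stated, and $\rho^4=1$. If
$P\in\frg^+$, then $\ad P$ commutes with $T$, so
$\rho[P,Q]=[P,\rho Q]=[\rho P,\rho Q]$ for all $Q$. If $P,Q\in\frg^-$, then
$[P,TQ]\in\frg^+$, whence
\[
0=T[P,TQ]=[TP,TQ]-[P,Q]=[\rho P,\rho Q]-\rho[P,Q].\qedhere
\]
\end{proof}

\begin{theorem}\label{th:general}
Let $u_1,u_2,u_3\in A\subo$ satisfy $u_i^2=1$ and $u_iu_j=0$ for $i\neq j$. Put
$R_i=-D(u_{i+1},u_{i+2})$. Let $C\subseteq A$ be the common kernel of
$R_1,R_2,R_3$, and let $\frc$ be their centralizer in $\Der(A)$. Then there is an
automorphism $\sigma$ of $\frg$ such that
\begin{align*}
\sigma\bigl(\Der(A)\bigr)&=(\frso_3\otimes C)\oplus\frc,\\
\sigma\bigl(\Inder(A)\bigr)&=(\frso_3\otimes C)\oplus
\bigl(\frc\cap\Inder(A)\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Let $\rho_i$ be the automorphism which Lemma \ref{le:turn} attaches to
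$E_i\otimes u_i$, and let $\sigma=\rho_1\rho_2\rho_3$. The three elements
$E_i\otimes u_i$ commute by \eqref{eq:Tits}, so the $\rho_i$ commute. For the
Peirce grading of any $u_j$, the unit is in $A^+$ and the other two $u_k$ are in
$A^-$. The lemma therefore gives
\[
E_i\otimes1\ \overset{\rho_i}{\longmapsto}\ E_i\otimes1
\ \overset{\rho_{i+2}}{\longmapsto}\ E_{i+1}\otimes u_{i+2}
\ \overset{\rho_{i+1}}{\longmapsto}\ -D(u_{i+1},u_{i+2}),
\]
that is, $\sigma(E_i\otimes1)=R_i$.

Now $[E_i\otimes1,E\otimes a+\partial]=[E_i,E]\otimes a$, and $\frso_3$ has
trivial center, so the centralizer in $\frg$ of the elements $E_i\otimes1$ is
$\Der(A)$. Also
$[R_i,E\otimes a+\partial]=E\otimes R_i(a)+[R_i,\partial]$, so the centralizer in
$\frg$ of the elements $R_i$ is $(\frso_3\otimes C)\oplus\frc$. This proves the
first equality.

Each $\rho_i$ has finite order and is a polynomial in $\ad(E_i\otimes u_i)$, so
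it maps the ideal $\calT(A)$ onto itself. Intersecting the first equality with
$\calT(A)$ gives the second.
\end{proof}

\section{The centralizer in the Cheng-Kac case}\label{se:centralizer}

From now on $-1\in\bF^2$. We take $A=J$ in Theorem \ref{th:general}, with
\[
(u_1,u_2,u_3)=(w_1,w_2,\sqrt{-1}\,w_3),
\]
and we put $(z_1,z_2,z_3)=(x_1,x_2,\sqrt{-1}\,x_3)$.

For $f\in Z$ and $j\ne k$ we have $u_j(u_kf)=0$ and $u_jx=0$. Thus the derivation
$R_i$ kills $Z$ and $x$, so it is $Z$-linear and kills $K$. Directly from its
definition,
\[
R_i:\quad u_i\mapsto0,\quad u_{i+1}\mapsto u_{i+2},\quad u_{i+2}\mapsto-u_{i+1}.
\]
The same formulas hold for the $z_j$. Indeed, $R_i$ preserves $\bigoplus_jZz_j$,
and right multiplication by $x$ commutes with $R_i$ and takes $fz_j$ to $fu_j$.
It follows that
\[
C=K,\qquad \ker R_i\cap\im R_{i+1}=Zw_i\oplus Zx_i .
\]
In particular, $\frc$ preserves $K$ and each $Zw_i\oplus Zx_i$. Moreover
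$D(K,K)\subseteq\frc$, because the $R_i$ kill $K$. (Here and below $D$ is
computed in $J$.)

\begin{proposition}\label{pr:centralizer}
Restriction to $K$ is an isomorphism from $\frc$ onto $\overline{\Der}(K)$, and
$\frc\cap\Inder(J)=D(K,K)$.
\end{proposition}

\begin{proof}
\emph{Odd part.} Let $\partial\in\frc\subuno$ and write
$\partial(fx_1)=\beta(f)w_1$, with $\beta\colon Z\to Z$. Applying $R_3$ we get
$\partial(fx_2)=\beta(f)w_2$, so
\[
0=\partial\bigl((fx_1)x_2\bigr)=(\beta(f)w_1)x_2-(fx_1)(\beta(1)w_2)
=-\bigl(\beta(f)+f\beta(1)\bigr)x_3 .
\]
The case $f=1$ gives $\beta(1)=0$, and then $\beta=0$. Thus $\partial$ kills
$Zx_1$, $Zx_2$ and $Zx_3=R_1(Zx_2)$. Now $\partial(f)x_1=\partial(fx_1)=0$ and
$\partial(f)\in Zx$, which forces $\partial(f)=0$. Since $Z$, $x$ and the $x_i$
generate $J$, the derivation $\partial$ is determined by $\partial(x)\in Z$.

The element $D(f,gx)$ of $\frc\subuno$ takes $x$ to
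$f\delta(g)-(gx)(fx)=g\delta(f)$, and these values span $Z$. Hence
$\frc\subuno=D(Z,Zx)$, and restriction maps it bijectively onto
$\Inder(K)\subuno$.

\smallskip
\emph{Even part.} If $\partial\in\frc\subo$, then $\partial(w_i)\in Zw_i$ and
$w_i\partial(w_i)=0$, so $\partial(w_i)=0$. As $Z\delta(Z)=Z$, the first product
in \eqref{eq:table} shows that $K$ and the $w_i$ generate $J$. Restriction is
therefore injective on $\frc\subo$.

Conversely, let $\gamma\in\Der(K)\subo$, and write $\mu=\gamma|_Z$ and
$\gamma(x)=ax$. Applying $\gamma$ to $\delta(f)=(fx)x$ yields
$\mu\delta(f)=\delta(\mu(f)+af)+\delta(f)a-f\delta(a)$, that is,
\begin{equation}\label{eq:mu}
[\mu,\delta]=2a\delta .
\end{equation}
Give the basis elements $b$ of $J$ the weights $|1|=|w_i|=0$, $|x|=1$,
$|x_i|=-1$, and extend $\gamma$ to $J$ by
\[
\tilde\gamma(fb)=\bigl(\mu(f)+|b|\,af\bigr)b .
\]
Weights add in all the $Z$-bilinear products, so $\tilde\gamma$ satisfies the
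Leibniz rule on them. It does so on $(fx)(gx)$ because $\gamma$ is a derivation.
For the remaining product,
\[
\tilde\gamma\bigl((fw_i)(gx)\bigr)-\tilde\gamma(fw_i)(gx)-(fw_i)\tilde\gamma(gx)
=\bigl([\mu,\delta](f)-2a\delta(f)\bigr)g\,x_i=0 .
\]
So $\tilde\gamma$ is a derivation. It kills the $u_i$, and hence it lies in
$\frc$.

\smallskip
\emph{Inner derivations.} We have seen that $D(K,K)$ lies in $\frc$ and contains
$\frc\subuno$. Let $\partial\in\frc\subo$ be inner. It is a sum of terms $D(p,q)$
with $p\in Zb$ and $q\in Zb'$, where $b,b'$ are basis elements of equal parity.
Unless $b=b'=x$, the product of $Zb$ and $Zb'$ is $Z$-bilinear, and then
\[
D(p,q)(h)=h\bigl(pq-(-1)^{\bar p\bar q}qp\bigr)=0\qquad(h\in Z).
\]
After subtracting an element of $D(Zx,Zx)$, we may thus assume that
$\partial(Z)=0$. Write $\partial(x)=ax$. By \eqref{eq:mu} we get $a\delta(Z)=0$,
so $a=0$. Then $\partial|_K=0$, and $\partial=0$ by injectivity.
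\end{proof}

\section{The main theorem}

We can now prove \cite[Theorem 7.1]{BEM11}. (In the arXiv version of that
statement, $\calT(J,\overline{\Der}(K))$ is a misprint for
$\calT(K,\overline{\Der}(K))$, as its proof shows.)

\begin{theorem}\label{th:main}
Let $\bF$ be a field of characteristic $\neq2$ with $-1\in\bF^2$. Let $Z$ be a
unital commutative associative $\bF$-algebra, and let $\delta\in\Der(Z)$ satisfy
$Z\delta(Z)=Z$. For $J=JCK(Z,\delta)$ and $K=Z\oplus Zx$ there is an isomorphism
of Lie superalgebras
\[
\Der(J)\cong\calT\bigl(K,\overline{\Der}(K)\bigr)
\]
which carries $\Inder(J)$ onto $\calT(K)$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:general} and Section \ref{se:centralizer}, $\sigma$ maps
$\Der(J)$ isomorphically onto the subalgebra $(\frso_3\otimes K)\oplus\frc$ of
$\frg$, and it maps $\Inder(J)$ onto $(\frso_3\otimes K)\oplus D(K,K)$. Consider
the linear map
\[
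(\frso_3\otimes K)\oplus\frc\longrightarrow
\calT\bigl(K,\overline{\Der}(K)\bigr),\qquad
E\otimes a+\partial\mapsto E\otimes a+\partial|_K .
\]
It is bijective by Proposition \ref{pr:centralizer}. For $a,b\in K$, the
restriction of $D(a,b)$ is the corresponding inner derivation of $K$. Hence the
map preserves brackets and takes $(\frso_3\otimes K)\oplus D(K,K)$ onto
$\calT(K)$.
\end{proof}

\begin{remark}
The isomorphism is explicit. The inverse of the automorphism in Lemma
\ref{le:turn} is $1$ on $\frg^+$ and $-T$ on $\frg^-$. For the Peirce grading of
any $u_j$ we have $Z\subseteq J^+$ and $Zx\subseteq J^-$. Therefore
\[
\sigma^{-1}\bigl(E_i\otimes(f+gx)\bigr)=-D(u_{i+1},fu_{i+2})+D(u_i,gx).
\]
For $i=3$ the right hand side is $-D(w_1,fw_2)+\sqrt{-1}\,D(w_3,gx)$. This is
exactly the map $\Phi$ found by computation in \cite[\S 6]{BEM11}.
\end{remark}

\end{document}
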